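\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Sig}{\mathrm{Signal}}
\newcommand{\spl}{\mathrm{split}}
\newcommand{\mrg}{\mathrm{merge}}

\title{\bf A Short Proof of the Risk Bound for\\ Node-Private Community Detection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the main theorem of Klopp and Zadik, which bounds the expected mis-match of a node-private Exponential Mechanism in the stochastic block model. The original proof shows that the output nearly maximizes a penalized likelihood, and then that all near-maximizers are accurate. We instead bound the probability of each wrong partition by one exponential moment and add up these bounds in a single series. The argument covers the same estimator and the same parameter range, including unequal communities and a growing number of them. It also gives explicit constants and removes one of the error terms. As a consequence, a privacy budget of the order of the average degree suffices to attain the non-private error exponent with its exact constant.
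\end{abstract}

\section{Introduction}

The stochastic block model (SBM) \cite{HLL} describes a network whose $n$ vertices fall into $K$ hidden communities. Two vertices are joined with probability $a/n$ if they share a community and with a smaller probability $b/n$ otherwise. When the vertices are people, one would like to estimate the communities while revealing little about the connections of any one person. Node-level differential privacy (DP) formalizes this requirement. Klopp and Zadik \cite{KZ} showed that it is compatible with exponentially small error, and this paper gives a simpler proof of their result.

\paragraph{Non-private benchmark.}
Zhang and Zhou \cite{ZZ} proved that, without privacy, the minimax fraction of misclassified vertices is $\exp\{-(1+o(1))\Sig\}$. Here $\Sig$ is an effective community size multiplied by the R\'enyi divergence between the two edge distributions. The rate is attained by maximizing a penalized likelihood score.

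\paragraph{The challenge of node privacy.}
Rewiring one vertex can change this score by order $n$. The estimator of \cite{KZ} therefore runs the Exponential Mechanism \cite{MT} on graphs of small maximum degree, and is extended to the remaining graphs by a theorem of Borgs, Chayes, Smith and Zadik \cite{BCSZ}. Its accuracy is established in three stages: a bound on the sizes of all near-optimal level sets of the score, a peeling argument over those sets, and a version of the Zhang--Zhou analysis for approximate maximizers. The last stage treats three signal regimes when $K=2$. When $K\ge3$ it imports a combinatorial lemma and a case analysis from \cite{ZZ}.

Later work has focused on computation. Marchis, D'souza, Fl\'idr and Loh \cite{MDFL} obtain consistent recovery by private spectral methods. Marchis, Klopp, Loh and Zadik \cite{MKLZ} give a sampler that runs in polynomial time with high probability, and they improve the dependence of the privacy budget on $K$. Their model has exactly equal communities and their mechanism uses a linear-programming surrogate of the score, so their setting differs from that of the theorem proved here.

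\paragraph{Question addressed in this paper.}
The output distribution of the Exponential Mechanism is given by a formula, which suggests the following question.
\begin{quote}
\centering
\textit{Can the risk be read off from that formula, without studying near-maximizers?}
\end{quote}

\subsection{Main contribution}

We show that it can, and prove \cite[Theorem~3.5]{KZ} in full. Let $Z$ be the score of a candidate partition minus the score of the truth. At inverse temperature $\eta$, the mechanism selects this partition with probability at most
\[
\min\{1,e^{\eta Z}\}\le e^{tZ}\qquad\text{for every }0\le t\le\eta .
\]
One moment generating function therefore accounts for the randomness of both the graph and the mechanism. A plurality-vote argument then shows that each error after the first costs a fixed fraction of $\Sig$, which makes the sum over partitions an exponential series.

This replaces all three stages above. The proof occupies Lemma~\ref{lem:privacy} and Appendix~\ref{app:proof}, and quotes no result from \cite{KZ}, \cite{ZZ} or \cite{BCSZ}. The lower bound of \cite[Theorem~4.1]{KZ} is a separate two-point argument, which we do not revisit.

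Several ingredients have precedents. The score and its moment generating function come from \cite{ZZ}. Bounding expected posterior mass by a sum of Hellinger affinities is a standard Bayesian technique, applied to two-community models by Kleijn and van Waaij \cite{KvW} and by Alaluusua and Leskel\"a \cite{AL}. The latter proof is the closest to ours: Lemma~\ref{lem:one} extends its posterior-mass bound to every temperature and every admissible penalty. Sampling mechanisms for edge-private recovery were analyzed in \cite{SNVT}. Lemma~\ref{lem:pairs} is a variant of \cite[Lemma~A.1]{ZZ}, and related comparisons of pair counts with misclassification appear in \cite{ADL,MKLZ}. Extending a score by maximizing over bounded-degree subgraphs is an idea from \cite{KNRS,BCS}. Our contribution is the direct route from these ideas to the full theorem, together with the short proof of Lemma~\ref{lem:pairs}.

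\paragraph{Paper organization.}
Section~\ref{sec:setting} fixes the setting. Section~\ref{sec:upper} defines the estimator, proves its privacy and states the results. Section~\ref{sec:conclusion} concludes, and Appendix~\ref{app:proof} proves the risk bound.

\paragraph{Notation.}
We put $[n]=\{1,\dots,n\}$ and write $S_K$ for the permutations of $[K]$. Graphs are simple, have vertex set $[n]$, and are identified with their adjacency matrices. Logarithms are natural, and asymptotic notation refers to $n\to\infty$.

\section{Getting started: The model and node privacy}\label{sec:setting}

\subsection{Model and accuracy}

\paragraph{SBM and parameter space.}
Let $K\ge2$ and $\beta\ge1$, with $\beta<\sqrt{5/3}$ when $K\ge3$. The set $\Sigma_\beta$ consists of the labelings $\sigma:[n]\to[K]$ whose classes all have size between $n/(\beta K)$ and $\beta n/K$. Let $0<b<a<n$, and put $p=a/n$ and $q=b/n$. Given the truth $\sigma_0\in\Sigma_\beta$, the entries $A_{ij}$, $i<j$, are independent Bernoulli variables, with mean $p$ if $\sigma_0(i)=\sigma_0(j)$ and mean $q$ otherwise.

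As in \cite{KZ}, we assume $\rho_-\le b/a\le\rho_+$ for constants $0<\rho_-\le\rho_+<1$. This is needed only for \eqref{eq:simplified} and Corollary~\ref{cor:two}.

\paragraph{Accuracy.}
The loss is the mis-match ratio
\[
r(\sigma_0,\sigma)=\frac1n\min_{\pi\in S_K}\bigl|\{i:\sigma(i)\ne\pi(\sigma_0(i))\}\bigr|\in[0,1].
\]
All bounds below are uniform over $\sigma_0\in\Sigma_\beta$.

\paragraph{Information quantity.}
Define
\[
I=-2\log\Bigl(\sqrt{pq}+\sqrt{(1-p)(1-q)}\Bigr),\qquad
\nu=\begin{cases}n/2,&K=2,\\ n/(\beta K),&K\ge3,\end{cases}
\qquad \Sig=\nu I .
\]

\subsection{Node-level differential privacy}

\begin{definition}
Two graphs are \emph{node-adjacent} if there is a vertex that belongs to every pair on which they differ. A mechanism $M$ is \emph{$\varepsilon$-node-DP} if $\bbP(M(A)\in E)\le e^\varepsilon\,\bbP(M(A')\in E)$ for all node-adjacent $A,A'$ and all sets of outputs $E$.
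\end{definition}

\section{The upper bound: a direct analysis of the Exponential Mechanism}\label{sec:upper}

\subsection{The estimator}\label{sec:estimator}

We recall the construction of \cite{KZ}. The score is
\[
T_A(\sigma)=\sum_{i<j}(A_{ij}-\lambda)\,\1\{\sigma(i)=\sigma(j)\},
\]
where
\begin{equation}\label{eq:lambda}
t^\star=\frac12\log\frac{p(1-q)}{q(1-p)},\qquad
t^\star\lambda=(1-w)\log\bigl(qe^{t^\star}+1-q\bigr)-w\log\bigl(pe^{-t^\star}+1-p\bigr).
\end{equation}
Here $w=1/2$ if $K=2$, and $w\in[0,1]$ is arbitrary if $K\ge3$. For a constant $C$ and a privacy budget $\varepsilon>0$, set
\[
\Delta_a=2C\max\{a,\log n\},\qquad \eta=\frac{\varepsilon}{4\Delta_a},\qquad
\mu_A(\sigma)=\frac{e^{\eta T_A(\sigma)}}{\sum_{\tau\in\Sigma_\beta}e^{\eta T_A(\tau)}}\quad(\sigma\in\Sigma_\beta).
\]
Let $\mathcal G_C$ be the set of graphs with maximum degree at most $\Delta_a/2$. As in \cite{KZ}, the constant $C$ is chosen large enough that
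\begin{equation}\label{eq:envelope}
\bbP(A\notin\mathcal G_C)\le e^{-10(a+\log n)} .
\end{equation}
Any $C\ge23$ will do. Indeed, $\bbE e^{\deg_A(i)}\le(1+(e-1)p)^n\le e^{2a}$ for each vertex $i$. Markov's inequality and a union bound then give $\bbP(A\notin\mathcal G_C)\le ne^{2a-\Delta_a/2}\le e^{-(C-3)\max\{a,\log n\}}$.

\paragraph{The node-DP estimator.}
The estimator of \cite{KZ} is an $\varepsilon$-node-DP mechanism whose output has law $\mu_A$ whenever $A\in\mathcal G_C$. From now on $\hat\sigma_f$ denotes \emph{any} mechanism with these two properties, so our results apply to theirs in particular. Existence can be seen without a general extension theorem.

\begin{lemma}[Privacy]\label{lem:privacy}
There is an $\varepsilon$-node-DP mechanism whose output has law $\mu_A$ for every $A\in\mathcal G_C$.
\end{lemma}

\begin{proof}
Let $\widetilde T_A(\sigma)$ be the maximum of $T_H(\sigma)$ over subgraphs $H$ of $A$ that lie in $\mathcal G_C$. Sample $\sigma\in\Sigma_\beta$ with probability proportional to $e^{\eta\widetilde T_A(\sigma)}$. Adding edges never lowers the score, so $\widetilde T_A=T_A$ when $A\in\mathcal G_C$.

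Suppose $A$ and $A'$ differ only at a vertex $v$. Deleting the edges at $v$ from an optimal $H$ for $A$ gives a feasible subgraph for $A'$, and lowers the score by at most $\Delta_a/2$. By symmetry, $|\widetilde T_A(\sigma)-\widetilde T_{A'}(\sigma)|\le\Delta_a/2$. Each weight, and hence the sum of the weights, changes by a factor of at most $e^{\varepsilon/8}$. The mechanism is thus even $\varepsilon/4$-node-DP.
\end{proof}

\subsection{The main theorem: the risk of the estimator}

We work under the two assumptions of \cite{KZ}, both required for all large $n$. The first is stated there with an unspecified large constant in place of $24$.

\begin{assumption}[Signal dominates entropy]\label{ass:signal}
$\Sig\ge24\log(nK)$.
\end{assumption}

\begin{assumption}[Slowly growing $K$]\label{ass:K}
$\log(nK)\ge C_{\mathrm{mg}}K\log K$ for a constant $C_{\mathrm{mg}}>0$.
\end{assumption}

The second assumption is used only through $K=O(\log n)$, which gives $\nu\to\infty$ and $\log K=o(\log n)$.

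\begin{theorem}[Node-private risk bound]\label{thm:main}
Let Assumptions~\ref{ass:signal} and~\ref{ass:K} hold. Fix any $C_0>0$, put
\[
B=C_0\frac{K\log(nK)}{nI},\qquad \gamma_0=\eta-B,
\]
and suppose $\gamma_0>0$. For $0<\alpha<1/2$, let $s^\star=\bigl(24\log(nK)+\log(4/\alpha)\bigr)/\gamma_0$. Then
\begin{equation}\label{eq:main}
\bbE\,r(\sigma_0,\hat\sigma_f)\le\exp\bigl\{-(1+o(1))\Sig+t^\star s^\star\bigr\}+\alpha+e^{-10(a+\log n)},
\end{equation}
where the $o(1)$ does not depend on $\varepsilon$ or $\alpha$.

If in addition $\eta\ge2B$ and $\alpha=(nK)^{-1}e^{-c_3\varepsilon/2}$ for a fixed $c_3>0$, then
\[
s^\star\le208\,\Delta_a\frac{\log(nK)}{\varepsilon}+4c_3\Delta_a
\]
and
\begin{equation}\label{eq:simplified}
\bbE\,r(\sigma_0,\hat\sigma_f)\le
\exp\Bigl\{-(1+o(1))\Sig+O\Bigl(\Delta_a\frac{\log(nK)}{\varepsilon}\Bigr)+O(\Delta_a)\Bigr\}
+\frac{e^{-c_3\varepsilon/2}}{nK}+e^{-10(a+\log n)} .
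\end{equation}
\end{theorem}

This is \cite[Theorem~3.5]{KZ} with $C_1=24$ and $c_1=10$, except that both bounds there carry an additional term $e^{-c_0\Sig}$. We derive it from a non-asymptotic inequality with no auxiliary parameters. Put
\[
\theta=\min\{1,\eta/t^\star\}.
\]

\begin{proposition}\label{prop:direct}
If $\nu\ge24$ and $\theta\,\Sig\ge24\log(nK)$, then
\[
\bbE\,r(\sigma_0,\hat\sigma_f)\le eK\,e^{-\theta(\nu-1)I}+e^{-10(a+\log n)} .
\]
\end{proposition}

\paragraph{Proof sketch.}
A partition is selected with probability at most $e^{-\theta ID}$, where $D$ is a weighted count of the vertex pairs it gets wrong (Lemma~\ref{lem:one}). If it misclassifies $m$ vertices, then $D\ge\nu-1+(m-1)\nu/24$ (Lemma~\ref{lem:pairs}). There are at most $(nK)^m/m!$ such partitions, and summing over $m$ gives the proposition. The theorem follows because either \eqref{eq:main} is trivial, or the proposition applies and its first term is at most one of the first two terms of \eqref{eq:main}.

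\medskip
The proposition also gives the two-term bound of \cite{KZ}, now with the sharp signal exponent.

\begin{corollary}[Two-term bound]\label{cor:two}
Let Assumptions~\ref{ass:signal} and~\ref{ass:K} hold, let $a\le n/2$, and put $\kappa=\Sig/(4t^\star\Delta_a)$. Then $\kappa\asymp1/K$, with constants depending on $C$ and $\rho_\pm$. For $\varepsilon\ge24\log(nK)/\kappa$,
\[
\bbE\,r(\sigma_0,\hat\sigma_f)\le\exp\bigl\{-(1+o(1))\min\{\Sig,\kappa\varepsilon\}\bigr\}.
\]
In particular, the non-private exponent is attained once $\varepsilon\ge4t^\star\Delta_a$, a threshold of order $a$.
\end{corollary}

\begin{proof}
Since $p\le1/2$, we have $e^{-I/2}\ge1-p\ge e^{-2p}$. Also $I\ge2(1-e^{-I/2})\ge(\sqrt p-\sqrt q)^2$. Hence
\[
(1-\sqrt{\rho_+})^2a\le nI\le4a,\qquad\text{and moreover}\qquad
\tfrac12\log(1/\rho_+)\le t^\star\le\tfrac12\log(2/\rho_-).
\]
Thus $24\log n\le\Sig\le2a$, so $\Delta_a=2Ca$ and $\kappa\asymp1/K$. Now $\theta\,\Sig=\min\{\Sig,\kappa\varepsilon\}\ge24\log(nK)$, so Proposition~\ref{prop:direct} applies. Its second term is at most $e^{-\Sig}$, and $\log(eK+1)=o(\log n)$.
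\end{proof}

\section{Conclusion and open problems}\label{sec:conclusion}

In this analysis, privacy acts on the error exponent through the single factor $\theta=\min\{1,\eta/t^\star\}$. When the budget allows the inverse temperature to reach the Chernoff tilt $t^\star$, sampling attains the same exponent as maximizing. Below that point, the bound on the exponent decreases in proportion to the budget.

\paragraph{Open problems.} The argument leaves two questions unanswered.
\begin{enumerate}
\item \textbf{The constant in the privacy exponent.} The constant $\kappa$ in Corollary~\ref{cor:two} does not match the lower bound $1/(n(1+e^{2\varepsilon}))$ of \cite{KZ}. What is the optimal constant?
\item \textbf{Smaller budgets.} Our series needs $\theta\,\Sig\gtrsim\log(nK)$. For fixed $K$, is exact recovery possible with $\varepsilon=o(\log n)$ if the failure probability is only required to vanish?
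\end{enumerate}

\appendix
\section{Proof of Theorem~\ref{thm:main}}\label{app:proof}

Let $\bar\sigma$ have conditional law $\mu_A$ given $A$, for every graph $A$. The laws of $\bar\sigma$ and $\hat\sigma_f$ agree when $A\in\mathcal G_C$, and $r\le1$. By \eqref{eq:envelope},
\begin{equation}\label{eq:transfer}
\bbE\,r(\sigma_0,\hat\sigma_f)\le\bbE\,r(\sigma_0,\bar\sigma)+e^{-10(a+\log n)} .
\end{equation}

For $\sigma\in\Sigma_\beta$, write $[\sigma]=\{\pi\circ\sigma:\pi\in S_K\}$ and call this set a \emph{partition}. It has exactly $K!$ elements, all in $\Sigma_\beta$ and all with the same score and loss. A pair of vertices is \emph{split} if its labels are equal under $\sigma_0$ and different under $\sigma$. It is \emph{merged} in the reverse case. Denote the numbers of such pairs by $\spl(\sigma)$ and $\mrg(\sigma)$, and set
\[
D(\sigma)=(1-w)\,\spl(\sigma)+w\,\mrg(\sigma).
\]

\subsection{The probability of one partition}

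\begin{lemma}\label{lem:one}
For every $\sigma\in\Sigma_\beta$, we have $\bbP(\bar\sigma\in[\sigma])\le e^{-\theta ID(\sigma)}$.
\end{lemma}

\begin{proof}
Let $Z=T_A(\sigma)-T_A(\sigma_0)$. Then $\mu_A([\sigma])=e^{\eta Z}\mu_A([\sigma_0])$. Since $0<\theta t^\star\le\eta$,
\[
\mu_A([\sigma])\le\min\{1,e^{\eta Z}\}\le e^{\theta t^\star Z}.
\]
Since $\theta\le1$, Jensen's inequality gives $\bbP(\bar\sigma\in[\sigma])\le(\bbE e^{t^\star Z})^\theta$.

It remains to show that $\bbE e^{t^\star Z}=e^{-ID(\sigma)}$. Put $u=\log(qe^{t^\star}+1-q)$ and $v=\log(pe^{-t^\star}+1-p)$. By \eqref{eq:lambda}, we have $t^\star\lambda=(1-w)u-wv$ and
\[
e^{u+v}=pq+(1-p)(1-q)+2\sqrt{pq(1-p)(1-q)}=e^{-I}.
\]
The variable $Z$ is a sum of independent terms. A merged pair contributes $A_{ij}-\lambda$, where $A_{ij}$ has mean $q$. A split pair contributes $\lambda-A_{ij}$, where $A_{ij}$ has mean $p$. The moment generating functions of these terms at $t^\star$ are, respectively,
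\[
e^{u-t^\star\lambda}=e^{-wI}\qquad\text{and}\qquad e^{v+t^\star\lambda}=e^{-(1-w)I}.
\]
Multiplying over the pairs finishes the proof.
\end{proof}

\subsection{Split and merge counts via plurality labels}

\begin{lemma}\label{lem:pairs}
Let $\sigma\in\Sigma_\beta$ and $m=n\,r(\sigma_0,\sigma)\ge1$. Then
\begin{equation}\label{eq:pairs}
D(\sigma)\ge m\max\{\nu-m,\ \nu/12\}.
\end{equation}
Consequently, if $\nu\ge24$, then $D(\sigma)\ge\nu-1+(m-1)\nu/24$.
\end{lemma}

\begin{proof}
Relabel $\sigma$ so that it differs from $\sigma_0$ at exactly $m$ vertices, and call those vertices wrong.

If $K=2$, a pair is split or merged exactly when one of its vertices is wrong and the other is not. So $D(\sigma)=m(n-m)/2=m(\nu-m/2)$, and \eqref{eq:pairs} follows from $m\le\nu$.

Let $K\ge3$. All classes of $\sigma_0$ and $\sigma$ have size between $\nu$ and $\beta^2\nu\le5\nu/3$. Exchanging the two labelings exchanges splits with merges and preserves $m$, so it suffices to prove \eqref{eq:pairs} with $\spl(\sigma)$ in place of $D(\sigma)$. A wrong vertex is split from every correct vertex of its true community, and there are at least $\nu-m$ of these. Hence $\spl(\sigma)\ge m(\nu-m)$.

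For the other bound, let $f(k)$ be a most frequent value of $\sigma$ on the true community $V_k=\sigma_0^{-1}(k)$. Call $i\in V_k$ \emph{stray} if $\sigma(i)\ne f(k)$. Let $x_k$ be the number of strays in $V_k$, and let $x=\sum_kx_k$. No label occurs more than $|V_k|-x_k$ times on $V_k$, so every vertex of $V_k$ is split from at least $x_k$ others. Therefore
\[
\spl(\sigma)\ge\frac12\sum_k|V_k|\,x_k\ge\frac{\nu x}2,
\]
and it is enough to show that $m\le6x$.

Call a label $\ell$ \emph{shared} if $f(k)=\ell$ for at least two values of $k$, and let $U_\ell$ be the union of the corresponding communities. Then $|U_\ell|\ge2\nu$, while $\sigma$ gives the label $\ell$ to at most $5\nu/3$ vertices. So at least one sixth of $U_\ell$ is stray. On the set of $k$ for which $f(k)$ is not shared, $f$ is injective and thus extends to some $\pi\in S_K$. A vertex with $\sigma(i)\ne\pi(\sigma_0(i))$ either lies in one of the disjoint sets $U_\ell$ or is a stray outside them. There are at most $6x$ such vertices, so $m\le6x$. This proves \eqref{eq:pairs}.

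Finally, let $\nu\ge24$. If $m\le22$, then $\nu-m-1\ge\nu/24$, and we use the identity
\[
m(\nu-m)=\nu-1+(m-1)(\nu-m-1).
\]
If $m\ge23$, we use $m\nu/12\ge\nu+(m-1)\nu/24$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:direct}}

A partition with loss $m/n$ has a representative that differs from $\sigma_0$ at exactly $m$ vertices. The number of such partitions is therefore at most $\binom nmK^m\le(nK)^m/m!$. By Lemmas~\ref{lem:one} and~\ref{lem:pairs} and the hypothesis $\theta\nu I\ge24\log(nK)$, each of them is selected with probability at most $e^{-\theta(\nu-1)I}(nK)^{-(m-1)}$. Hence
\[
\bbE\,r(\sigma_0,\bar\sigma)
\le e^{-\theta(\nu-1)I}\sum_{m\ge1}\frac mn\cdot\frac{(nK)^m}{m!}\cdot(nK)^{-(m-1)}
=e^{-\theta(\nu-1)I}\sum_{m\ge1}\frac K{(m-1)!}
=eK\,e^{-\theta(\nu-1)I}.
\]
Now apply \eqref{eq:transfer}. \qed

\subsection{Deduction of Theorem~\ref{thm:main}}

Take $n$ large enough that $\nu\ge24$ and Assumption~\ref{ass:signal} holds. We prove \eqref{eq:main} with first term
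\[
R=eK\exp\{-(\nu-1)I+t^\star s^\star\}.
\]
This has the required form, since $1/\nu+\log(eK)/\Sig\to0$ by the two assumptions.

If $\eta\ge t^\star$, then $\theta=1$. Proposition~\ref{prop:direct} applies by Assumption~\ref{ass:signal}, and its first term is at most $R$.

If $\eta<t^\star$, we may assume $t^\star s^\star<(\nu-1)I$, since otherwise $R\ge1$ and there is nothing to prove. Using $\theta t^\star=\eta\ge\gamma_0$, we get
\[
\theta(\nu-1)I>\eta s^\star\ge24\log(nK)+\log(4/\alpha).
\]
So Proposition~\ref{prop:direct} applies again, and its first term is at most $eK(nK)^{-24}\alpha/4\le\alpha$. This proves \eqref{eq:main}.

For the second statement, $\eta\ge2B$ gives $\gamma_0\ge\varepsilon/(8\Delta_a)$. The choice of $\alpha$ and the inequality $nK\ge4$ give $\log(4/\alpha)\le2\log(nK)+c_3\varepsilon/2$. Together these yield the bound on $s^\star$. If $a\le n/2$, then $t^\star\le\frac12\log(2/\rho_-)$, and \eqref{eq:simplified} follows from \eqref{eq:main}. If $a>n/2$, then $I\le-\log(pq)\le\log(4/\rho_-)$, so $\Sig=O(\Delta_a)$. In that case \eqref{eq:simplified} holds because its first term is at least $1$ for a suitable constant in $O(\Delta_a)$. \qed

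\end{document}
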